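\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\sj}{\setminus j}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\title{Root-$n$ Stability and Gaussian Limits for the Generalized Debiased Lasso}
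\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu introduced a generalized debiased Lasso and a formula that updates it when one column of the design is resampled. For correlated sub-Gaussian designs in the proportional regime and a large penalty, the error was shown to be $\tilde O(n^{-1/18})$ on most coordinates. We prove that the average error is $\tilde O(n^{-1/2})$ under the same hypotheses, and that the exponent $1/2$ is optimal. The bound extends to every positive penalty when the conditional variances of the features are nondegenerate. For a trace-normalized statistic, a coordinatewise bound holds with neither restriction. We also prove that the generalized estimator is asymptotically normal for such designs. The classical debiased Lasso need not be, which disproves a conjecture of Liu. The proofs absorb the perturbation into the Gaussian noise by a change of measure and do not count sign changes.
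\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}
Consider a design $A\in\R^{n\times p}$ with i.i.d.\ rows and a response $Y=A\alpha+w$. Form $B=B^{(j)}$ by redrawing the $j$-th column of $A$ from its conditional law given the remaining columns $A_{:\sj}$, independently of $(A_{:j},w)$. For $\lambda>0$ let
\begin{align*}
\hat\alpha&\in\argmin_{\gamma}\Big\{\frac1{2n}\|Y-A\gamma\|^2+\lambda\|\gamma\|_1\Big\},&
\hat\beta&\in\argmin_{\gamma}\Big\{\frac1{2n}\|Y-B\gamma\|^2+\lambda\|\gamma\|_1\Big\},
\end{align*}
where we always select the minimizer of least Euclidean norm. Resampling methods such as the conditional randomization test \cite{CFJL} need a statistic of $(B,Y)$ for every $j$ and for many draws of $B$. We ask how accurately it can be predicted from the single fit $\hat\alpha$.

We use the notation of Liu \cite{Liu}. The residuals are $R=Y-A\hat\alpha$ and $S=Y-B\hat\beta$, and the subgradients are $\psi^\alpha=A^\top R/(n\lambda)$ and $\psi^\beta=B^\top S/(n\lambda)$. Let $P_\cA$ and $P_\cB$ project onto the spans of the columns indexed by
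\[
\cA=\{l\ne j:|\psi_l^\alpha|=1\},\qquad \cB=\{l\ne j:|\psi_l^\beta|=1\}.
\]
Put $\mu_{:j}=\E[A_{:j}\mid A_{:\sj}]$, $\check A_{:j}=A_{:j}-\mu_{:j}$ and $\check B_{:j}=B_{:j}-\mu_{:j}$. The generalized debiased Lasso of \cite{Liu} is
\begin{equation}\label{e_U}
\hat\alpha_j^U=\hat\alpha_j+\frac{\check A_{:j}^\top R}{n h_j^\alpha},\qquad
h_j^\alpha=\frac1n\check A_{:j}^\top(I-P_\cA)A_{:j},
\end{equation}
and $\hat\beta_j^U,h_j^\beta$ are defined from $(B,Y)$ in the same way. The update formula states that
\begin{equation}\label{e_t}
t(j,B,Y):=h_j^\beta\hat\beta_j+\frac1n\check B_{:j}^\top S
\quad\approx\quad
t_j:=\frac1n\check B_{:j}^\top R+\frac1n\check B_{:j}^\top(I-P_\cA)A_{:j}\hat\alpha_j .
\end{equation}
The left side equals $h_j^\beta\hat\beta_j^U$, and the right side requires no new fit. The main asymptotic result of \cite[Theorem~4]{Liu} treats sub-Gaussian designs and sufficiently large $\lambda$. It bounds the error in \eqref{e_t} by $\tilde O(n^{-1/18})$ outside an expected $\tilde O(pn^{-1/18})$ coordinates.

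We also study a second normalization. Let $d_{ij}=\Var(A_{ij}\mid A_{i\sj})$ and $D_j=\diag(d_{1j},\dots,d_{nj})$, and set
\begin{equation}\label{e_tau}
\tau_j^\alpha=\frac1n\tr\big(D_j(I-P_\cA)\big),\quad
\tau_j^\beta=\frac1n\tr\big(D_j(I-P_\cB)\big),\quad
\bar t(j,B,Y)=\tau_j^\beta\hat\beta_j+\frac1n\check B_{:j}^\top S .
\end{equation}
For Gaussian rows $D_j$ is a multiple of the identity. Then \eqref{e_tau} is, up to one degree of freedom, the adjustment in the classical debiased Lasso \cite{JM14},
\[
\hat\alpha^u=\hat\alpha+\frac{\Sigma^{-1}A^\top R}{n-k},\qquad k=|\{l:|\psi^\alpha_l|=1\}|,
\]
where $\Sigma$ is the covariance of a row.

\paragraph*{Contributions}
\begin{itemize}
\item \emph{All coordinates and all penalties.} Theorem~\ref{thm_all} bounds the error at every coordinate by $\tilde O(n^{-1/2})$ times a quadratic in the fitted coefficients, for any $\lambda>0$. For $t(j,B,Y)$ the bound also involves the number of near ties in $\psi^\beta$. For $\bar t(j,B,Y)$ it does not.
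\item \emph{The optimal exponent.} Theorem~\ref{thm_main} gives average error $\tilde O(n^{-1/2})$ in \eqref{e_t}. It holds under the hypotheses of \cite{Liu}, and for every $\lambda>0$ if the conditional variances are nondegenerate. Theorem~\ref{thm_lower} gives a lower bound of order $n^{-1/2}$.
\item \emph{Gaussian limits.} A limit law for correlated sub-Gaussian designs is left open in \cite{Liu}. Theorem~\ref{thm_clt} proves one for the coordinates of $\hat\alpha^U$. Proposition~\ref{prop_counter} shows that it fails for $\hat\alpha^u$, and refutes the conjecture in \cite[Remark~2]{Liu}.
\end{itemize}
One case remains incomplete. If $\lambda$ is small and the conditional variances are degenerate, we do not bound the number of near ties. In that case our unconditional results concern the normalization \eqref{e_tau} only.

\paragraph*{Organization}
Section~\ref{sec_related} reviews earlier work and Section~\ref{sec_main} states the results. Section~\ref{sec_proof} contains the central argument and proves Theorem~\ref{thm_all}. Section~\ref{sec_conc} lists open questions. The remaining proofs are in the appendices.

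\section{Related work}\label{sec_related}
\subsection{Debiasing and resampling}
Debiasing goes back to \cite{ZZ,vdG,JM14}. The estimator \eqref{e_U} and the formula \eqref{e_t} are due to Liu \cite{Liu}, who also relates them to the distilled randomization test of \cite{LKJR}. Studentizing a residual statistic by conditional variances, as in Theorem~\ref{thm_clt}, appears in model-X testing \cite{KR}. Here the residual comes from a fit that includes the tested column, and the null hypothesis need not hold.

\subsection{Leave-one-out analysis}
Leave-one-out methods were developed for robust regression in \cite{EK} and for the sparse Lasso in \cite{JM18}. The proof in \cite{Liu} shows that a fraction $\varepsilon$ of sign changes causes an error of order $\sqrt\varepsilon$, and then bounds $\varepsilon$. Related counts for deleting a \emph{row} appear in \cite{Auddy} and in Lin et al.\ \cite{Lin}. The latter obtain $\varepsilon=\tilde O(n^{-1/2})$ for Gaussian designs with a ridge term. Even that value would give only $n^{-1/4}$ in the bound of \cite{Liu}.

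We borrow from \cite{Liu} the conditioning of sub-Gaussian entries and the idea of moving the response along a column to obtain anti-concentration. Lemma~\ref{lem_div} is an exponential counterpart of the second order Stein bounds of Bellec and Zhang \cite{BZ21}. Its proof uses the finite-dimensional case of Ramer's change of variables formula \cite{Ramer}.

\subsection{Asymptotic normality}
In the proportional regime, normality of the debiased Lasso is known for Gaussian designs \cite{MM,BZ23,CMW} and for independent entries \cite{HS}. Lahiry and Sur \cite{LS} prove universality of the risk under block dependence. Li and Sur \cite{LiSur} treat right-rotationally invariant designs. They observe that the usual adjustment can fail for heterogeneous samples, and our counterexample is an elementary instance of this. Louart \cite{Louart} proves a central limit theorem for smooth losses with a quadratic penalty when the rows satisfy a Poincar\'e inequality. We allow the $\ell_1$ penalty and general dependence within a sub-Gaussian row. We do not characterize the limiting variance by fixed point equations.

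\section{Main results}\label{sec_main}
\paragraph*{Notations}
We write $\|\cdot\|$ for the Euclidean norm, $L=\ln n$ and $\epsilon_n=L^{3/2}/\sqrt n$. The notation $\tilde O$ hides powers of $L$. Positive constants $c,C$ may depend on the fixed parameters $\cP,\lambda,\kappa_2$ below, but not on $n$ or $j$, and $n$ is assumed large. A statement holds \emph{with overwhelming probability} (w.o.p.) if, for each fixed $K$, it fails with probability $O(n^{-K})$, with constants that may depend on $K$. In an expression $1\wedge|\cdot|$, an undefined ratio counts as $1$.

\begin{defn}[{\cite[Definition~1]{Liu}, with any $\delta>0$ allowed}]
Condition $\cP=(\delta,\kappa_1,M_2,\sigma^2,C_{\rm sg})$ consists of the following.
\begin{itemize}
\item $p=\lfloor n/\delta\rfloor$, and $\alpha$ is deterministic with $\|\alpha\|^2\le M_2p$.
\item The rows of $A$ are i.i.d.\ and centered, $\kappa_1^{-1}I\preceq\Sigma\preceq\kappa_1I$, and $\E e^{A_{1:}v}\le e^{C_{\rm sg}\|v\|^2}$ for all $v\in\R^p$.
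\item $w\sim\mathcal N(0,n\sigma^2I)$ is independent of $A$, and $\sigma>0$.
\end{itemize}
\end{defn}

\subsection{Coordinatewise error bounds}
Define the number of near ties by
\[
N_j^\beta=|\{l\ne j:1-n^{-3}\le|\psi_l^\beta|<1\}|,
\]
and define $N_j^\alpha$ likewise from $\psi^\alpha$.

\begin{thm}\label{thm_all}
Assume $\cP$ and let $\lambda>0$. Then w.o.p., for all $j$,
\begin{align}
|\bar t(j,B,Y)-t_j|&\le C\epsilon_n\big(1+|\hat\alpha_j|+\hat\beta_j^2\big),\label{e_all1}\\
|t(j,B,Y)-t_j|&\le C\epsilon_n\Big(1+|\hat\alpha_j|+\hat\beta_j^2+|\hat\beta_j|\sqrt{N_j^\beta}\Big).\label{e_all2}
\end{align}
Both bounds remain true with $\frac1n\check B_{:j}^\top R$ in place of $t_j$.
\end{thm}

\subsection{Average error bounds}
We use three further conditions.
\begin{description}
\item[(A)] $\lambda\ge\lambda_0$, where $\lambda_0$ depends only on $\cP$ and is defined after Lemma~\ref{lem_design}.
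\item[(B)] $\lambda>0$ is arbitrary, and $\E[1/d_{1l}]\le\kappa_2$ for all $l$.
\item[(V)] $\E d_{1l}\ge1/\kappa_2$ for all $l$.
\end{description}
Condition (A) is the large-penalty hypothesis of \cite[Theorem~4]{Liu}, and (V) is the additional hypothesis of \cite[Theorem~5]{Liu}. Condition (B) implies (V) by Jensen's inequality. Among designs satisfying $\cP$, it holds for Gaussian rows, for independent entries, and whenever each conditional variance is bounded below. Discrete designs are allowed.

\begin{thm}\label{thm_main}
Assume $\cP$.
\begin{enumerate}
\item[(i)] Under (A) or (B),
\[
\frac1p\sum_{j=1}^p\E\big[1\wedge|t(j,B^{(j)},Y)-t_j|\big]\le\frac{C(\ln n)^3}{\sqrt n}.
\]
\item[(ii)] Let $\tilde h_j=\frac1n\check B_{:j}^\top(I-P_\cA)B_{:j}$. Under (B), or under (A) and (V),
\[
\frac1p\sum_{j=1}^p\E\big[1\wedge|\hat\beta_j^U-t_j/\tilde h_j|\big]\le\frac{C(\ln n)^4}{\sqrt n}.
\]
\item[(iii)] For every $\lambda>0$, with no further assumption, $\frac1p\sum_j\E[1\wedge|\bar t(j,B^{(j)},Y)-t_j|]$ is $O(1/\ln n)$. The part of this sum over $\{j:\alpha_j=0\}$ is at most $C\epsilon_n$.
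\end{enumerate}
\end{thm}

\begin{rem}\label{rem_LP}
By Markov's inequality, for $1\le T\le\sqrt n$ the errors in (i) and (ii) are at most $T/\sqrt n$ outside an expected $\tilde O(p/T)$ coordinates. Taking $T=n^{1/4}$ replaces both exponents $1/18$ in \cite[Theorems~4 and~5]{Liu} by $1/4$. The same improvement follows for the L\'evy--Prokhorov bounds used there for false discovery rate control.
\end{rem}

\begin{thm}\label{thm_lower}
There are parameters $\cP$ and absolute constants $c,C_1,\lambda_1>0$ with the following property. For $\lambda\ge\lambda_1$, large $n$ and $C_1\lambda\le M\le\sqrt n$, some Gaussian instance satisfying $\cP$, (A) and (B) has
\[
\E\big|\{j:|t(j,B^{(j)},Y)-t_j|\ge cM/\sqrt n\}\big|\ge cp/M^2 .
\]
The same holds for $\bar t$.
\end{thm}

With $M=C_1\lambda$, a constant fraction of the coordinates has error of order at least $n^{-1/2}$. So Theorem~\ref{thm_main}(i) is optimal up to logarithms. With $M=\sqrt n$, we see that the error need not vanish uniformly in $j$.

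\subsection{Gaussian limits}
Put $\nu_j=n^{-2}R^\top D_jR$ and $\varrho_j=1+\E(\hat\alpha_j-\alpha_j)^2$. Lemma~\ref{lem_design} gives $\frac1p\sum_j\varrho_j\le C$, so the bounds below vanish for all but a vanishing fraction of the coordinates.

\begin{thm}\label{thm_clt}
Assume $\cP$ and let $\lambda>0$. For each $j$ there is a variable $\zeta_j\sim\mathcal N(0,1)$, on an extension of the probability space, such that
\begin{equation}\label{e_pivot}
\E\Big[1\wedge\Big|\tau_j^\alpha(\hat\alpha_j-\alpha_j)+\frac1n\check A_{:j}^\top R-\sqrt{\nu_j}\,\zeta_j\Big|\Big]\le C\epsilon_n\varrho_j .
\end{equation}
Moreover,
\begin{equation}\label{e_conc}
\E|\nu_j-\E\nu_j|+\E|\tau_j^\alpha-\E\tau_j^\alpha|\le Cn^{-1/4}.
\end{equation}
Suppose also that (B) holds, or that (A) and (V) hold. Then $\tau_j^\alpha,\nu_j\ge c$ with probability $1-O(n^{-1/2})$, the deterministic number $\sigma_j=\sqrt{\E\nu_j}/\E\tau_j^\alpha$ lies in $[c,C]$, and
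\begin{align}
\E\big[1\wedge|\hat\alpha_j^U-\alpha_j-\sqrt{\nu_j}\,\zeta_j/\tau_j^\alpha|\big]&=\tilde O(\varrho_jn^{-1/2}),\label{e_stud}\\
\E\big[1\wedge|\hat\alpha_j^U-\alpha_j-\sigma_j\zeta_j|\big]&=\tilde O(n^{-1/4}+\varrho_jn^{-1/2}).\label{e_det}
\end{align}
\end{thm}

When the conditional means and variances are known, \eqref{e_stud} justifies confidence intervals for $\alpha_j$ with standard error $\sqrt{\nu_j}/\tau_j^\alpha$.

Liu \cite[Remark~2]{Liu} conjectured that $\hat\alpha_j^U\approx\hat\alpha_j^u$ for most $j$ whenever $\cP$ and (A) hold and the conditional means are linear. The next example shows otherwise.

\begin{prop}\label{prop_counter}
Let $\alpha=0$ and $A_{i:}=\sqrt2\,\xi_iG_i$, with independent $\xi_i\sim{\rm Bernoulli}(1/2)$ and $G_i\sim\mathcal N(0,I_p)$. Then $\Sigma=I$ and $\mu_{:j}=0$. Under (A), along a subsequence and for each coordinate $j$, the limit law of $\hat\alpha_j^U$ is Gaussian and that of $\hat\alpha_j^u$ is not.
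\end{prop}

\section{Proof of the coordinatewise bounds}\label{sec_proof}
\subsection{Intuitions}
After rescaling, let $r$ be the residual map of the Lasso without column $j$, let $b$ be the new column, and let $\check b$ be its centered version. The statistic in \eqref{e_t} depends on $r$ along the line $y-sb$. The update formula is accurate if the slope $\check b^\top\nabla r(y-sb)\,b$ is nearly constant in $s$.

The matrix $\nabla r(y-sb)$ depends on $b$. However, the shift $sb$ has bounded norm, so it changes the law of the Gaussian noise by a likelihood ratio with bounded second moment. Large deviation bounds for an independent matrix therefore still apply, and the slope is close to a trace. That trace is in turn close to an inner product of the noise with $r$, which is Lipschitz in $s$. The remaining difficulty is that the line ends at a random point, where $\nabla r$ may jump. This is the only place where near ties enter.

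\subsection{Preliminaries}
Write $X=A/\sqrt n$, with columns $x_l$, and $y=Y/\sqrt n=X\alpha+\sigma g$, where $g\sim\mathcal N(0,I_n)$. For a matrix $Z$ and a vector $z$, let $r_Z(z)$ be the residual of the problem $\min_\gamma\frac12\|z-Z\gamma\|^2+\lambda\|\gamma\|_1$. Let $\cE_Z(z)=\{l:|Z_{:l}^\top r_Z(z)|=\lambda\}$, and let $Q_Z(z)$ project onto the orthogonal complement of these columns.

For every $Z$, the map $r_Z$ is the Euclidean projection onto $\{u:\|Z^\top u\|_\infty\le\lambda\}$, and $\nabla r_Z=Q_Z$ almost everywhere \cite{TT}. In particular, $r_Z$ is $1$-Lipschitz and $\|r_Z(z)\|\le\|z\|$. Any solution $\gamma$ vanishes off $\cE_Z(z)$, and
\begin{equation}\label{e_facts}
r_Z(z)=r_{Z_{:\setminus l}}(z-\gamma_lZ_{:l}),\qquad
\lambda^2|\cE_Z(z)|\le\|Z\|_\op^2\|r_Z(z)\|^2 .
\end{equation}
When $z$ has a density, Fubini's theorem lets us apply $\nabla r_Z=Q_Z$ along almost every line in a given direction.

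\begin{lem}\label{lem_design}
There are $c_0\in(0,1/8)$ and $C_0$, depending only on $\cP$, such that the following hold with probability $1-O(e^{-cn})$.
\begin{enumerate}
\item[(i)] $\|X\|_\op\le C_0$, and $\|g\|$, $\|y\|$ and all $\|\mu_{:j}\|$ are at most $C_0\sqrt n$.
\item[(ii)] If $|\cS|\le c_0n$, then $X_{:\cS}^\top X_{:\cS}\succeq I/(2\kappa_1)$ and $\max_i\|X_{i\cS}\|^2\le1/(4\kappa_1)$.
\item[(iii)] $\|v\|\le C(\|X'v\|+\|v\|_1/\sqrt n)$ for all $v$, where $X'$ is $X$ with at most one row deleted.
\end{enumerate}
Also $\|\hat\alpha\|\le C\sqrt n$ on this event, and $\E\|\hat\alpha\|^2\le Cn$. Finally, w.o.p.\ the conditional law of each $\check A_{ij}$ given $A_{:\sj}$ has sub-Gaussian norm at most $C\sqrt L$, and hence $d_{ij}\le CL$.
\end{lem}
\begin{proof}
For fixed $\cS$ and $i$, the standard net bounds \cite[Sections~4.4--4.6]{Ver} give, with probability $1-3e^{-u}$,
\begin{equation}\label{e_cov}
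\|X_{:\cS}^\top X_{:\cS}-\Sigma_{\cS\cS}\|_\op\le C(\sqrt\eta+\eta),\qquad
\|X_{i\cS}\|^2\le C\eta,\qquad \eta=\frac{|\cS|+u}n .
\end{equation}
Taking all columns bounds $\|X\|_\op$. The entries of $\mu_{:j}$ are independent, and sub-Gaussian by Jensen's inequality, so (i) follows. A union bound over $i$ and $|\cS|\le c_0n$, with $c_0$ small, gives (ii).

By (ii), $X_{:\cS}'^\top X'_{:\cS}\succeq I/(4\kappa_1)$. Let $\cS$ index the $\lfloor c_0n\rfloor$ largest entries of $v$ in absolute value. Then $\|v_{\cS^c}\|\le C\|v\|_1/\sqrt n$ and $c\|v_\cS\|\le\|X'v\|+C_0\|v_{\cS^c}\|$, which gives (iii).

Apply (iii) with $\lambda\|\hat\alpha\|_1\le\|y\|^2/2$ and $\|X\hat\alpha\|\le2\|y\|$. Off the good event use $\|\hat\alpha\|\le\|y\|^2/(2\lambda)$, whose moments are polynomial in $n$. This proves the bounds on $\hat\alpha$.

Lastly, $\E\exp(\check A_{ij}^2/C)\le2$. By Markov's inequality, the conditional expectations of these variables are all at most $n^{K+2}$, except with probability $O(n^{-K})$. Jensen's inequality with exponent $1/\log_2(n^{K+2})$ gives the last claim.
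\end{proof}

From now on we work on these events, both for $X$ and for $B/\sqrt n$, which has the same law. Set $\lambda_0=3C_0^2/\sqrt{c_0}$. Under (A), \eqref{e_facts} gives
\begin{equation}\label{e_sparse}
|\cE_Z(z)|\le c_0n-1\qquad\text{whenever }\|Z\|_\op\le C_0\text{ and }\|z\|\le2C_0\sqrt n .
\end{equation}

\subsection{Two concentration lemmas}
\begin{lem}[Decoupling]\label{lem_dec}
Let $b=m+\check b$, where $m$ is deterministic with $\|m\|\le C_0$. Suppose that $\check b$ has independent centered entries of sub-Gaussian norm at most $C\sqrt{L/n}$, and covariance $D$. Let $v$ be a random vector with $(b,v)$ independent of $g$. Fix $\theta\in\R^n$, $u\ge1$ and $\rho\ge0$. For each $z$ let $\cQ(z)$ be a family of at most $e^u$ orthogonal projections, depending measurably on $z$ alone. Then the event that $\|b\|\le C_0$, $\|v\|\le\rho$ and
\[
\max_{Q\in\cQ(\theta+v+\sigma g)}|\check b^\top Qb-\tr(DQ)|>CL\sqrt{(u+\rho^2)/n}
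\]
has probability at most $2e^{-u}$.
\end{lem}
\begin{proof}
Put $u'=3u+\rho^2/\sigma^2$. Let $\Omega$ be the set of pairs $(b,z)$ with $\|b\|\le C_0$ for which the maximum over $\cQ(z)$ exceeds $CL\sqrt{u'/n}$. If $u'>n$, then $\Omega$ is empty for large $C$, since both terms are $O(L)$.

Otherwise, apply the Hanson--Wright inequality to $\check b^\top Q\check b$ and Hoeffding's inequality to $\check b^\top Qm$ \cite[Theorems~6.2.1 and~2.6.3]{Ver}, using $\|Q\|_F^2\le n$. Since $b$ is independent of $g$, a union bound gives
\[
\PP[(b,\theta+\sigma g)\in\Omega]\le4e^{u-u'}.
\]
Given $(b,v)$, the likelihood ratio of $\mathcal N(\theta+v,\sigma^2I)$ to $\mathcal N(\theta,\sigma^2I)$ has second moment $e^{\|v\|^2/\sigma^2}$. The Cauchy--Schwarz and Jensen inequalities now yield
\[
\PP[(b,\theta+v+\sigma g)\in\Omega,\ \|v\|\le\rho]\le e^{\rho^2/(2\sigma^2)}(4e^{u-u'})^{1/2}=2e^{-u}.\qedhere
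\]
\end{proof}

\begin{lem}[Concentration of a weighted divergence]\label{lem_div}
Let $Z$, $\theta$ and $D$ be deterministic, with $0\preceq D\preceq(CL/n)I$, and let $z=\theta+\sigma g$. Then w.o.p., either $\|z\|>C\sqrt n$ or
\[
|\tr(DQ_Z(z))-g^\top Dr_Z(z)/\sigma|\le C\epsilon_n .
\]
\end{lem}
\begin{proof}
Let $d=CL/n$ and $|\eta|d\le1/2$. The map $x\mapsto x+\eta Dr_Z(\theta+\sigma x)/\sigma$ differs from the identity by a $\frac12$-Lipschitz map, so it is a bi-Lipschitz bijection. Changing variables in the Gaussian integral gives, with $r=r_Z(z)$ and $Q=Q_Z(z)$,
\[
\E\Big[\det(I+\eta DQ)\exp\Big(-\frac{\eta g^\top Dr}\sigma-\frac{\eta^2\|Dr\|^2}{2\sigma^2}\Big)\Big]=1 .
\]
The eigenvalues of $DQ$ are those of $D^{1/2}QD^{1/2}$ and lie in $[0,d]$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the difference $F=\tr(DQ)-g^\top Dr/\sigma$ satisfies
\[
\E\big[e^{\eta F}1\{\|z\|\le C\sqrt n\}\big]\le\exp(C\eta^2d^2n).
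\]
Take $\eta=\pm\sqrt{u/n}/(2d)$ with $u=KL$. By Markov's inequality, $|F|\le Cd\sqrt{nu}$ on $\{\|z\|\le C\sqrt n\}$, except with probability $2e^{-u}$.
\end{proof}

\subsection{The residual along a line}
Fix $j$. Write $r,Q,\cE$ for the maps associated with $X_{:\sj}$, and let $D=D_j/n$. We treat two cases together.
\begin{itemize}
\item \emph{Resampled column:} $b=B_{:j}/\sqrt n$, $\ z_0=y$, $\ s^*=\hat\beta_j$, $\ N=N_j^\beta$.
\item \emph{Original column:} $b=x_j$, $\ z_0=y-\alpha_jx_j$, $\ s^*=\hat\alpha_j-\alpha_j$, $\ N=N_j^\alpha$.
\end{itemize}
In both cases $b$ is independent of $z_0$ given $X_{:\sj}$. Let $Z$ be $X$ with its $j$-th column set to $b$, and define
\[
\check b=b-\mu_{:j}/\sqrt n,\qquad z_s=z_0-sb,\qquad h(s)=\check b^\top Q(z_s)b,\qquad \tau_0=g^\top Dr(z_0)/\sigma .
\]
By \eqref{e_facts}, $r_Z(y)=r(z_{s^*})$. Hence $h(s^*)$ and $\tr(DQ(z_{s^*}))$ equal $h_j^\beta$ and $\tau_j^\beta$ in the first case, and $h_j^\alpha$ and $\tau_j^\alpha$ in the second. By Lemma~\ref{lem_design}(iii), $s^*$ lies in an interval $J=[-C\sqrt n,C\sqrt n]$.

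\begin{prop}\label{prop_line}
Assume $\cP$ and let $\lambda>0$. In both cases, w.o.p.:
\begin{enumerate}
\item[(a)] $|h(s)-\tau_0|\le C\epsilon_n(1+|s|)$ for all $s\in J$ outside a set of length $1/n$;
\item[(b)] $|\check b^\top r(z_{s^*})+s^*\tau_0-\check b^\top r(z_0)|\le C\epsilon_n(1+|s^*|^2)$;
\item[(c)] $|\tr(DQ(z_{s^*}))-\tau_0|\le C\epsilon_n(1+|s^*|)$;
\item[(d)] $|h(s^*)-\tau_0|\le C\epsilon_n(1+|s^*|+\sqrt N)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $r$ is $1$-Lipschitz and $\|Dg\|\le CL/\sqrt n$,
\begin{equation}\label{e_lip}
|g^\top Dr(z_s)/\sigma-\tau_0|\le CL|s|/\sqrt n\qquad\text{for all }s.
\end{equation}
Below, Lemma~\ref{lem_dec} is applied conditionally on $X$ in the resampled case, and on $X_{:\sj}$ in the original case, with $\theta=z_0-\sigma g$. Lemma~\ref{lem_div} is applied conditionally on $(X,b)$.

(a) Fix $s\in J$. Use Lemma~\ref{lem_dec} with $v=-sb$, $\rho=C_0|s|$, $u=CL$ and $\cQ(z)=\{Q(z)\}$. It gives $|h(s)-\tr(DQ(z_s))|\le C\epsilon_n(1+|s|)$ w.o.p. Lemma~\ref{lem_div} and \eqref{e_lip} then give the inequality at this $s$. The failure probability is uniform in $s$, so Fubini's theorem and Markov's inequality bound the length of the exceptional set.

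(b) Almost surely, $\check b^\top r(z_0)-\check b^\top r(z_{s^*})=\int_0^{s^*}h(s)\,ds$. Integrate (a), using $|h|+|\tau_0|\le CL$ on the exceptional set.

(c) The matrix $Q(z_{s^*})-Q_Z(y)$ is a projection of rank at most one. Lemma~\ref{lem_div} for the full design $Z$ therefore gives
\begin{equation}\label{e_end}
|\tr(DQ(z_{s^*}))-g^\top Dr_Z(y)/\sigma|\le C\epsilon_n .
\end{equation}
Combine this with \eqref{e_lip} at $s=s^*$.

(d) Define the enlarged active set
\[
\cE^+(z)=\{l\ne j:|x_l^\top r(z)|\ge\lambda(1-n^{-3}/2)\}.
\]
For $0\le\ell\le p$, consider the subsets of $\cE^+(z)$ that omit at most $\ell$ elements. Let $\cQ_\ell(z)$ consist of the projections onto the orthogonal complements of the corresponding columns, so that $|\cQ_\ell(z)|\le(p+1)^\ell$. Apply Lemma~\ref{lem_dec} with $u=C(1+\ell)L$, and take a union bound over $\ell$ and $s\in J\cap n^{-4}\mathbb Z$. Then w.o.p., for all these $\ell$ and $s$,
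\begin{equation}\label{e_grid}
\max_{Q'\in\cQ_\ell(z_s)}|\check b^\top Q'b-\tr(DQ')|\le C\epsilon_n(1+\sqrt\ell+|s|).
\end{equation}
Choose a grid point $s$ within $n^{-4}$ of $s^*$. For each $l\ne j$,
\[
|x_l^\top(r(z_s)-r(z_{s^*}))|\le C_0^2n^{-4}\le\lambda n^{-3}/2 .
\]
Thus $\cE(z_{s^*})\subseteq\cE^+(z_s)$, and every index in the difference is a near tie. It follows that $Q(z_{s^*})\in\cQ_N(z_s)$. Now \eqref{e_grid} and (c) give (d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm_all}}
Take the resampled case. Parts (b) and (c) of Proposition~\ref{prop_line} give
\[
|\bar t(j,B,Y)-\check b^\top r(y)|\le C\epsilon_n(1+\hat\beta_j^2).
\]
Parts (b) and (d) give the same bound for $t(j,B,Y)$, with the extra term $C\epsilon_n|\hat\beta_j|\sqrt{N}$. Next, $t_j=\check b^\top r(y)+\check b^\top\Delta$, where
\begin{equation}\label{e_Delta}
\Delta=r(y-\hat\alpha_jx_j)-r(y)+\hat\alpha_j(I-P_\cA)x_j .
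\end{equation}
This vector is a function of $(X,y)$, and $\|\Delta\|\le2C_0|\hat\alpha_j|$. Hoeffding's inequality, conditionally on $(X,y)$, gives $|\check b^\top\Delta|\le CL|\hat\alpha_j|/\sqrt n$ w.o.p. The same holds if the last term of \eqref{e_Delta} is dropped. A union bound over $j$ finishes the proof.\qed

\section{Conclusion and future work}\label{sec_conc}
The average error of the one-column update formula has worst-case order $n^{-1/2}$, up to logarithms. The expansion behind this bound also yields Gaussian limits for dependent sub-Gaussian features. Three questions remain open.
\begin{itemize}
\item Does Theorem~\ref{thm_main}(i) hold under $\cP$ alone, and can its logarithms be removed?
\item If the error and the exceptional fraction in Remark~\ref{rem_LP} must both be $\tilde O(n^{-a})$, what is the best $a$? We obtain $a=1/4$, while Theorem~\ref{thm_lower} with $M=n^{1/6}$ shows that $a\le1/3$.
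\item Do the results extend to non-Gaussian noise? Lemmas~\ref{lem_dec} and~\ref{lem_div} both use the Gaussian density.
\end{itemize}

\appendix
\section{Deleting a row}
The next lemma shows, among other things, that the Lasso retains a constant fraction of its residual degrees of freedom for every fixed $\lambda>0$.

\begin{lem}\label{lem_rows}
Assume $\cP$ and let $\lambda>0$. Put $\hat r=r_X(y)$, and let $\omega_i=1$ for all $i$ or $\omega_i=d_{ij}$ for all $i$.
\begin{enumerate}
\item[(a)] Each $\hat r_i$ has bounded moments of all orders, and $\|\hat r\|_\infty\le C\sqrt L$ w.o.p.
\item[(b)] The averages $\frac1n\sum_i\omega_ig_i\hat r_i$ and $\frac1n\sum_i\omega_i\hat r_i^2$ have variance at most $Cn^{-1/2}$.
\item[(c)] $g^\top\hat r\ge cn$ with probability $1-O(n^{-1/2})$.
\end{enumerate}
\end{lem}
\begin{proof}
The $\omega_i$ have bounded moments of all orders. For $\eta,\eta'\in[0,1]$ set
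\[
V(\eta,\eta')=\min_\gamma\Big\{\frac12\sum_i(1+\eta\omega_i)(y_i+\eta'\omega_ig_i-X_{i:}\gamma)^2+\lambda\|\gamma\|_1\Big\}.
\]
Let $V^{(i)}$ and $\gamma^{(i)}$ be the value and minimizer when term $i$ is omitted. Let $F$ be the objective at $\gamma=0$, each of whose $L^q$ norms is $O(n)$. Then $\lambda\|\gamma^{(i)}\|_1\le F$ and $\|X'\gamma^{(i)}\|\le2\sqrt{2F}$, where $X'$ omits row $i$. As in Lemma~\ref{lem_design}, this implies $\E\|\gamma^{(i)}\|^q\le C_qn^{q/2}$. Since $\gamma^{(i)}$ is independent of row $i$ and of $g_i$, the prediction error
\[
e_i=y_i+\eta'\omega_ig_i-X_{i:}\gamma^{(i)}
\]
has bounded moments of all orders.

(a) Let $\eta=\eta'=0$. Then $\|\gamma^{(i)}\|\le C\sqrt n$ w.o.p., so $|e_i|\le C\sqrt L$ w.o.p. If $y_i$ is lowered by $e_i$, then $\gamma^{(i)}$ solves the full problem and the $i$-th residual is zero. Writing $\mathbf e_i$ for the coordinate vector, we get almost surely
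\begin{equation}\label{e_row}
\hat r_i=\int_0^{e_i}Q_X(y-s\mathbf e_i)_{ii}\,ds .
\end{equation}
In particular $|\hat r_i|\le|e_i|$, which proves (a).

(b) We have $0\le V-V^{(i)}\le\frac12(1+\eta\omega_i)e_i^2$, so the Efron--Stein inequality gives $\Var V(\eta,\eta')\le Cn$. We claim that
\begin{align*}
\Big|V(0,\eta)-V(0,0)-\eta\sum_i\omega_ig_i\hat r_i\Big|&\le\frac{\eta^2}2\sum_i\omega_i^2g_i^2,\\
\Big|V(\eta,0)-V(0,0)-\frac\eta2\sum_i\omega_i\hat r_i^2\Big|&\le\frac{\eta^2}2\sum_i\omega_i^2\hat r_i^2 .
\end{align*}
The first holds because the optimal value, as a function of the response, has the $1$-Lipschitz gradient $r_X$. For the second, evaluating at $\hat\alpha$ gives the upper bound on $V(\eta,0)$. For the lower bound put $f=X(\gamma-\hat\alpha)$. By optimality of $\hat\alpha$, the weighted objective at $\gamma$ is at least
\[
V(0,0)+\frac12\|f\|^2+\frac\eta2\sum_i\omega_i(\hat r_i^2-2\hat r_if_i),
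\]
and we minimize over $f$. Each of the two averages thus has standard deviation at most $C(\eta+1/(\eta\sqrt n))$. Take $\eta=n^{-1/4}$.

(c) Let $\bar q=\E\tr Q_X(y)/n$, which equals $\E Q_X(y)_{11}$ by exchangeability. Since $n-\tr Q_X(y)\le|\cE_X(y)|$, \eqref{e_facts} gives
\[
1-\bar q\le C\E\hat r_1^2+o(1).
\]
Fix $T$ and condition on everything except $g_1$. On $\{|e_1|\vee|g_1|\le T\}$, the integral \eqref{e_row} involves only values of the first noise coordinate in $[-T-T/\sigma,T+T/\sigma]$. The Gaussian density is bounded below there. So on this event $|\hat r_1|$ is at most $C_T$ times the conditional expectation of $Q_X(y)_{11}$, and $\hat r_1^2\le T|\hat r_1|$. Using $|\hat r_1|\le|e_1|$ off the event,
\[
\E\hat r_1^2\le TC_T\bar q+C/T^2 .
\]
For a large constant $T$, the last two displays force $\bar q\ge c$. Stein's identity gives $\E g^\top\hat r=\sigma n\bar q$. Now apply (b) and Chebyshev's inequality.
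\end{proof}

\section{Near ties and the average error}
We keep the two cases of Proposition~\ref{prop_line}. In the resampled case we assume $|\alpha_j|\le n^{1/4}$ in the next two lemmas. Let $y'=Z\alpha+\sigma g$. Then $(Z,g,y')$ has the law of $(X,g,y)$, and
\[
y-y'=\alpha_j(x_j-b).
\]
Write $D_l(Z)$ for the conditional variance matrix $D_l$ computed from the design $\sqrt nZ$.

\subsection{Nondegeneracy}
\begin{lem}\label{lem_nondeg}
Assume $\cP$, and either (B), or (A) and (V). With probability $1-O(n^{-1/2})$, we have $\frac1n\tr(D_l(Z)Q_Z(y))\ge c$ for all $l$.
\end{lem}
\begin{proof}
Under (A), \eqref{e_sparse} and Lemma~\ref{lem_design}(ii) show that each diagonal entry of $I-Q_Z(y)$ is at most $1/2$. The $d_{il}$ are sub-exponential by Jensen's inequality. So (V) and Bernstein's inequality give $\frac1n\tr D_l(Z)\ge1/(2\kappa_2)$ for all $l$ w.o.p., and the claim follows.

Under (B), Lemma~\ref{lem_rows}(c) gives $g^\top r_Z(y')\ge cn$ with the stated probability. Replacing $y'$ by $y$ changes this quantity by $O(n^{3/4})$. Lemma~\ref{lem_div} with $D=I/n$ then gives $\tr Q_Z(y)\ge c_1n$ for a constant $c_1>0$. Put $\eta=c_1/(4\kappa_2)$. Since $\PP[d_{1l}<\eta]\le c_1/4$, w.o.p.\ each $D_l(Z)$ has at most $c_1n/2$ diagonal entries below $\eta$. Hence $\tr(D_l(Z)Q_Z(y))\ge\eta c_1n/2$.
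\end{proof}

\subsection{Control of near ties}
\begin{lem}\label{lem_ties}
Assume $\cP$, and (A) or (B). Then $N\le CL^3$ with probability $1-O(n^{-1/2})$.
\end{lem}
\begin{proof}
Let $\mathcal H=\{l:\alpha_l^2>n/L^3\}$, so that $|\mathcal H|\le CL^3$. We first show that, with the stated probability,
\begin{equation}\label{e_trans}
\|Q_Z(y)x_l\|^2\ge c\qquad\text{for all }l\notin\cE_Z(y)\cup\mathcal H\cup\{j\}.
\end{equation}
Under (A), this follows from \eqref{e_sparse} and Lemma~\ref{lem_design}(ii).

Under (B), fix $l\notin\mathcal H\cup\{j\}$ and condition on $Z_{:\setminus l}$. Apply Lemma~\ref{lem_dec} to the column $x_l$, with $u=CL$ and
\[
\theta=Z_{:\setminus l}\alpha_{\setminus l},\qquad v=\alpha_lx_l+\alpha_j(x_j-b),\qquad\cQ(z)=\{Q_{Z_{:\setminus l}}(z)\},\qquad\rho^2=Cn/L^3 .
\]
Here $\theta+v+\sigma g=y$, and the error term of the lemma is $O(L^{-1/2})$. If $l\notin\cE_Z(y)$, then $Q_{Z_{:\setminus l}}(y)=Q_Z(y)$. Lemma~\ref{lem_nondeg} then gives $\check x_l^\top Q_Z(y)x_l\ge c$, where $\check x_l$ is $x_l$ minus its conditional mean given $Z_{:\setminus l}$. Since $\|\check x_l\|\le2C_0$, \eqref{e_trans} follows.

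Now condition on $(X,b)$. Along a line in the direction $x_l/\|x_l\|$, the function $\phi=x_l^\top r_Z$ is Lipschitz and nondecreasing, with derivative $\|Q_Zx_l\|^2/\|x_l\|$. So the set of points on the line where
\[
\lambda(1-n^{-3})\le|\phi|<\lambda\qquad\text{and}\qquad\|Q_Zx_l\|^2\ge c
\]
has length $O(n^{-3})$. The component of $y$ along the line has a bounded density. Summing over $l$, the probability of a near tie that satisfies the inequality in \eqref{e_trans} is $O(n^{-2})$. Outside this event and the failure of \eqref{e_trans}, all near ties lie in $\mathcal H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Take the resampled case. Let $\beta'$ be the $j$-th Lasso coefficient for the data $(Z,y')$, which has the law of $\hat\alpha_j$. Set
\[
\Xi_j=1+|\alpha_j|+|\hat\alpha_j|+|\beta'|,\qquad\text{so that}\qquad\frac1p\sum_j\E\Xi_j^2\le C .
\]
If $\Xi_j>c_2n^{1/4}$, for a small constant $c_2$, then every truncated error is at most $C\Xi_j^2/\sqrt n$. For (i) and (ii) we may therefore assume $\Xi_j\le c_2n^{1/4}$. We also discard events of probability $O(n^{-1/2})$. By \eqref{e_end} for the original column and $\|r_X(y)-r(y)\|\le C_0|\hat\alpha_j|$,
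\begin{equation}\label{e_tt}
|\tau_0-\tau_j^\alpha|\le C\epsilon_n\Xi_j .
\end{equation}

(i) Put $q(s)=\|Q(z_s)b\|^2$. We claim that $q(s)\ge c$ for $|s|\le n^{1/4}$, outside a set of length $1/n$. Under (A), this follows from \eqref{e_sparse} and Lemma~\ref{lem_design}(ii). Under (B), Lemma~\ref{lem_nondeg} for $Z=X$ gives $\tau_j^\alpha\ge c$. Then \eqref{e_tt} and Proposition~\ref{prop_line}(a) give $h(s)\ge c$, and $q(s)\ge h(s)^2/\|\check b\|^2$.

Both $|b^\top r(y-\hat\beta_jb)|$ and $|b^\top r(y'-\beta'b)|$ are at most $\lambda$. Consequently,
\[
\Big|\int_0^{\hat\beta_j}q(s)\,ds\Big|\le|b^\top r(y)|+\lambda
\le2\lambda+C_0\|y-y'+\beta'b\|\le C\Xi_j .
\]
Thus $|\hat\beta_j|\wedge n^{1/4}\le C\Xi_j$. For $c_2$ small, this gives $|\hat\beta_j|\le C\Xi_j$. By \eqref{e_all2} and Lemma~\ref{lem_ties}, the error is at most $CL^3n^{-1/2}\Xi_j^2$. Averaging over $j$ proves (i).

(ii) Conditionally on $(X,y)$, the Hanson--Wright and Hoeffding inequalities give $|\tilde h_j-\tau_j^\alpha|\le C\epsilon_n$ and $|t_j|\le CL$ w.o.p. Together with \eqref{e_tt}, Proposition~\ref{prop_line}(d) and Lemma~\ref{lem_ties}, the first bound gives
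\[
|h_j^\beta-\tilde h_j|\le CL^3n^{-1/2}\Xi_j .
\]
Both $h_j^\beta$ and $\tilde h_j$ are at least $c$, by Lemma~\ref{lem_nondeg}. Since $\hat\beta_j^U=t(j,B,Y)/h_j^\beta$, the error is at most $CL^4n^{-1/2}\Xi_j^2$.

(iii) If $\alpha_j=0$, then $y=y'$ and $\hat\beta_j=\beta'$, so \eqref{e_all1} gives the claim for null coordinates. In general, the change of measure used in Lemma~\ref{lem_dec} gives
\[
\PP[|\hat\beta_j|>n^{1/8}]\le e^{C\alpha_j^2}\,\PP[|\hat\alpha_j|>n^{1/8}]^{1/2}+O(e^{-cn}).
\]
For a small constant $c_3$, the sum of these probabilities over $\{j:\alpha_j^2\le c_3L\}$ is $O(pn^{-1/16})$. Only $O(p/L)$ indices remain. Now apply \eqref{e_all1}.\qed

\section{Gaussian limits}
\subsection{Proof of Theorem~\ref{thm_clt}}
Take the original case, so that $s^*=\hat\alpha_j-\alpha_j$. By Proposition~\ref{prop_line}(b) and (c), w.o.p.
\begin{equation}\label{e_W}
W:=\tau_j^\alpha s^*+\frac1n\check A_{:j}^\top R=\check b^\top r(z_0)+O\big(\epsilon_n(1+|s^*|^2)\big).
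\end{equation}
The vector $r(z_0)$ is the Lasso residual in the model with design $X_{:\sj}$ and signal $\alpha_{\sj}$. Lemma~\ref{lem_rows}(a) applies to that model, so $\|r(z_0)\|_\infty\le C\sqrt L$ w.o.p.

Condition on $(X_{:\sj},g)$. The variables $\xi_i=\check b_ir_i(z_0)$ are then independent and centered, with total variance $\nu^0=r(z_0)^\top Dr(z_0)$. W.o.p.\ their sub-Gaussian norms are at most $CL/\sqrt n$. Truncating at $C\epsilon_n$ gives
\[
\E|\xi_i|^3\le C\epsilon_n\E\xi_i^2+n^{-3}.
\]
The mean central limit theorem \cite{Gold} states that the Wasserstein-1 distance between $\sum_i\xi_i$ and $\mathcal N(0,\nu^0)$ is at most $\sum_i\E|\xi_i|^3/\nu^0$. This is at most $C\epsilon_n$ if $\nu^0\ge1/n$. If $\nu^0<1/n$, the distance is trivially at most $2/\sqrt n$. Conditional quantile coupling therefore provides $\zeta_j\sim\mathcal N(0,1)$ with
\[
\E\big[1\wedge|\check b^\top r(z_0)-\sqrt{\nu^0}\zeta_j|\big]\le C\epsilon_n .
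\]
Also $|\sqrt{\nu_j}-\sqrt{\nu^0}|\le C\sqrt{L/n}\,|s^*|$ and $|\zeta_j|\le C\sqrt L$ w.o.p. Together with \eqref{e_W}, this proves \eqref{e_pivot}.

Lemma~\ref{lem_rows}(b) gives \eqref{e_conc} for $\nu_j$. By \eqref{e_end}, $\tau_j^\alpha$ is w.o.p.\ within $C\epsilon_n$ of $g^\top D\hat r/\sigma$. Both have bounded second moments, so the same lemma gives \eqref{e_conc} for $\tau_j^\alpha$.

Now impose the additional conditions and discard events of probability $O(n^{-1/2})$. Lemma~\ref{lem_nondeg} gives $\tau_j^\alpha\ge c$. Chebyshev's inequality gives $g^\top Dg\le C$, and so
\[
\nu_j\ge(g^\top D\hat r)^2/(g^\top Dg)\ge c .
\]
Since $\E\nu_j$ and $\E\tau_j^\alpha$ are bounded, $\sigma_j\in[c,C]$. Proposition~\ref{prop_line} and Lemma~\ref{lem_ties} give
\begin{equation}\label{e_ht}
|h_j^\alpha-\tau_j^\alpha|\le CL^3n^{-1/2}(1+|s^*|).
\end{equation}
The event $|s^*|>n^{1/4}$ has probability at most $\varrho_j/\sqrt n$, and off it $h_j^\alpha\ge c$. We have the identity
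\[
h_j^\alpha(\hat\alpha_j^U-\alpha_j)=W+(h_j^\alpha-\tau_j^\alpha)s^* ,
\]
and $\sqrt{\nu_j}|\zeta_j|\le CL$ w.o.p. Hence \eqref{e_pivot} and \eqref{e_ht} imply \eqref{e_stud}. Finally, \eqref{e_det} follows from \eqref{e_stud} and \eqref{e_conc}.\qed

\subsection{Proof of Proposition~\ref{prop_counter}}
The coordinates are exchangeable, so $\varrho_j\le C$, and it suffices to take $j=1$. We have $d_{ij}=2\xi_i$, so (V) holds. By \eqref{e_sparse}, w.o.p.\ the $k\le n/8$ active columns are linearly independent. They are supported on the rows with $\xi_i=1$. Therefore
\[
\tau_1^\alpha=\frac2n\Big(\sum_i\xi_i-|\cA|\Big)=1-\frac{2k}n+o_P(1).
\]
By \eqref{e_conc}, \eqref{e_det} and \eqref{e_ht}, we can pass to a subsequence along which $k/n\to\kappa$ and $h_1^\alpha\to1-2\kappa$ in probability, and $\hat\alpha_1^U$ converges in law to a nondegenerate centered Gaussian $U$.

Since $\hat\alpha_1^U=\hat\alpha_1+\lambda\psi_1^\alpha/h_1^\alpha$, the coefficient $\hat\alpha_1$ is obtained by soft-thresholding $\hat\alpha_1^U$ at level $\lambda/h_1^\alpha$. Put $\vartheta=\lambda/(1-2\kappa)$. Exchangeability gives $\delta\kappa=\PP[|U|\ge\vartheta]>0$. Moreover,
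\[
\hat\alpha_1^u=\hat\alpha_1+\frac{h_1^\alpha}{1-k/n}(\hat\alpha_1^U-\hat\alpha_1).
\]
So $\hat\alpha_1^u$ converges in law to $f(U)$, where $f$ is continuous and increasing, with slope $(1-2\kappa)/(1-\kappa)<1$ on $[-\vartheta,\vartheta]$ and slope $1$ elsewhere. A continuous increasing function of a nondegenerate Gaussian is Gaussian only if it is affine. Thus $f(U)$ is not Gaussian.\qed

\section{The lower bound: Proof of Theorem~\ref{thm_lower}}
Let $p=2n$. Take Gaussian rows whose coordinates form independent pairs $(j,j')$, with unit variances and correlation $1/2$. Put $k_0=\lfloor n/M^2\rfloor$, so that $n\le2k_0M^2$. Call the first index of each of the first $k_0$ pairs \emph{special}. Let $\alpha_j=M$ on special indices and $\alpha_j=0$ elsewhere. Then $\|\alpha\|^2\le n$, and (B) holds. We take $\sigma$ to be a small absolute constant, and $C_1$ and $\lambda_1\ge\lambda_0$ to be large ones.

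By \eqref{e_cov} and a union bound, with probability $1-o(1)$ we have Lemma~\ref{lem_design}(i) and
\begin{equation}\label{e_rip}
\|X_{:\cS}^\top X_{:\cS}-\Sigma_{\cS\cS}\|_\op\le1/100\qquad\text{for all }|\cS|\le c_4n ,
\end{equation}
where $c_4>0$ is absolute. Call this event $\Omega$. On $\Omega$, \eqref{e_facts} gives $|\cE_X(y)|+k_0+2\le c_4n$ for large $\lambda_1$.

\emph{Most special coefficients are large.} On $\Omega$, the vector $v=\hat\alpha-\alpha$ satisfies
\[
c\|v\|^2\le\tfrac12\|Xv\|^2\le\sigma g^\top Xv+\lambda\sqrt{k_0}\|v\| .
\]
Hence $\|v\|^2\le C(\sigma^2n+\lambda^2k_0)\le k_0M^2/40$. So $\hat\alpha_j\ge M/2$ for at least $9k_0/10$ special indices.

\emph{Most partners are inactive.} For special $j$, write $x_{j'}=x_j/2+\check x_{j'}$. Since $\alpha_{j'}=0$, the vector $\check x_{j'}\sim\mathcal N(0,\frac3{4n}I)$ is independent of $(X_{:\setminus j'},y)$. Let $r'=r_{X_{:\setminus j'}}(y)$, so that $|x_j^\top r'|\le\lambda$. By Chebyshev's inequality,
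\[
\PP[|x_{j'}^\top r'|\ge\lambda]\le\PP[|\check x_{j'}^\top r'|\ge\lambda/2]\le\frac{3\E\|y\|^2}{n\lambda^2}\le\frac1{10}.
\]
If $|x_{j'}^\top r'|<\lambda$, then $r_X(y)=r'$ and $j'\notin\cA$. Call a special $j$ \emph{good} if $\Omega$ holds, $\hat\alpha_j\ge M/2$ and $j'\notin\cA$. The expected number of good indices is at least $k_0/2$.

\emph{The error at a good index.} Here $\cA$ contains neither $j$ nor $j'$. So \eqref{e_rip} shows that $X_{:\cA}^\top x_j$ and $X_{:\cA}^\top x_{j'}$ have norm at most $1/100$, and that $x_{j'}^\top(I-P_\cA)x_j\ge2/5$. The vector $\Delta$ in \eqref{e_Delta} then satisfies
\[
x_{j'}^\top\Delta\ge M/5-2\lambda\ge M/10,\qquad\text{and hence}\qquad\|\Delta\|\ge cM .
\]
Given $(X,y)$, the resampled column is $b=x_{j'}/2+\check b$ with $\check b\sim\mathcal N(0,\frac3{4n}I)$. As above, $|b^\top r(y)|<\lambda$ with conditional probability at least $9/10$. In that case $\hat\beta_j=0$ and $S=\sqrt n\,r(y)$, so
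\[
t(j,B,Y)-t_j=\bar t(j,B,Y)-t_j=-\check b^\top\Delta .
\]
The variable $\check b^\top\Delta$ is conditionally Gaussian with standard deviation at least $cM/\sqrt n$. After decreasing $c$, its absolute value exceeds $cM/\sqrt n$ with conditional probability at least $9/10$. Both events occur with conditional probability at least $4/5$. The expected number of indices with such an error is therefore at least $2k_0/5\ge p/(10M^2)$.\qed

\begin{thebibliography}{99}
\small
\bibitem{Auddy} A.~Auddy, H.~Zou, K.~Rahnama Rad and A.~Maleki. Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers. arXiv:2310.17629, 2023.
\bibitem{BZ21} P.~C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021.
\bibitem{BZ23} P.~C. Bellec and C.-H. Zhang. Debiasing convex regularized estimators and interval estimation in linear models. \emph{Ann. Statist.} 51, 2023.
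\bibitem{CFJL} E.~Cand\`es, Y.~Fan, L.~Janson and J.~Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80, 2018.
\bibitem{CMW} M.~Celentano, A.~Montanari and Y.~Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51, 2023.
\bibitem{EK} N.~El Karoui, D.~Bean, P.~J. Bickel, C.~Lim and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci.} 110, 2013.
\bibitem{Gold} L.~Goldstein. Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 2010.
\bibitem{HS} Q.~Han and Y.~Shen. Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.} 51, 2023.
\bibitem{JM14} A.~Javanmard and A.~Montanari. Hypothesis testing in high-dimensional regression under the Gaussian random design model: asymptotic theory. \emph{IEEE Trans. Inform. Theory} 60, 2014.
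\bibitem{JM18} A.~Javanmard and A.~Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. \emph{Ann. Statist.} 46, 2018.
\bibitem{KR} E.~Katsevich and A.~Ramdas. On the power of conditional independence testing under model-X. \emph{Electron. J. Stat.} 16, 2022.
\bibitem{LS} S.~Lahiry and P.~Sur. Universality in block dependent linear models with applications to nonlinear regression. \emph{IEEE Trans. Inform. Theory}, 2024.
\bibitem{LiSur} Y.~Li and P.~Sur. Spectrum-aware debiasing: a modern inference framework with applications to principal components regression. arXiv:2309.07810, 2023.
\bibitem{Lin} H.~Lin, S.~Liu, A.~Maleki, V.~Mirrokni, C.~Shang, D.~P. Woodruff, H.~Yang and W.~Zhang. On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions. arXiv:2610.27502, 2026.
\bibitem{Liu} J.~Liu. Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063, 2024.
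\bibitem{LKJR} M.~Liu, E.~Katsevich, L.~Janson and A.~Ramdas. Fast and powerful conditional randomization testing via distillation. \emph{Biometrika} 109, 2022.
\bibitem{Louart} C.~Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.
\bibitem{MM} L.~Miolane and A.~Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49, 2021.
\bibitem{Ramer} R.~Ramer. On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15, 1974.
\bibitem{TT} R.~J. Tibshirani and J.~Taylor. Degrees of freedom in lasso problems. \emph{Ann. Statist.} 40, 2012.
\bibitem{vdG} S.~van de Geer, P.~B\"uhlmann, Y.~Ritov and R.~Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42, 2014.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
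\bibitem{ZZ} C.-H. Zhang and S.~S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76, 2014.
\end{thebibliography}

\end{document}
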